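\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathsf D}
\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}

\begin{document}

\title{Smooth Categories of Almost Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

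\begin{abstract}
We prove that a smooth and proper derived category of almost modules, over any connective base, has a compact generator. The same holds without properness if the underlying ring satisfies a polynomial identity. This establishes in both cases a conjecture of Ramzi, which is known to fail for almost modules in general. As a consequence, a Grothendieck category over a field which has exact products and a fully dualisable derived category is the module category of a finite dimensional algebra.
\end{abstract}
\maketitle

\section{Introduction}

A category of almost modules is the quotient of a module category by the modules annihilated by an idempotent ideal. Roos characterised these quotients among Grothendieck categories in terms of the behaviour of products (\cite{Roos}), and they later became the foundation of almost ring theory (\cite{GR}). Hebestreit and Scholze constructed their derived version for any idempotent ideal of a connective ring spectrum (\cite{HS}). By a theorem of Levy, Liang and Sosnilo, the connective parts of the resulting categories are exactly the dualisable additive $\infty$-categories (\cite[Theorem A]{LLS}).

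It is a recurring problem to decide which finiteness conditions force such a category to be a module category. In the abelian setting, neither local coherence (\cite{MPSV}) nor the existence of a noetherian generator (\cite{Kanda}) is enough. In the derived setting, Keller found a non-zero category of almost modules without non-zero compact objects (\cite{Keller}). The natural finiteness conditions for a dualisable category are smoothness and properness, which together amount to full dualisability. Stefanich classified the fully dualisable additive categories over G-rings (\cite{Stefanich}). Over a field, these come from separable algebras. Asking for full dualisability only after passing to the derived category is a much weaker requirement, satisfied for instance by the path algebra of any finite acyclic quiver. In this stable setting, Stefanich proved compact generation for invertible categories over truncated connective rings.

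Ramzi conjectured that every smooth dualisable stable category is compactly generated (\cite[Conjecture 0.6]{Ramzi}). Frolov recently disproved this with a category of almost modules over a skew Laurent polynomial ring (\cite{Frolov}). This raises the question of whether almost modules can also provide a \emph{fully} dualisable category that is not compactly generated. We show that they cannot. We also show that no counterexample to the conjecture comes from almost modules over a ring with a polynomial identity. \\

\noindent\textbf{Theorem} [Theorem \ref{main}, Corollary \ref{abelian}]
\textit{Let $k$ be a connective commutative ring spectrum, $A$ a connective $k$-algebra and $I$ an idempotent ideal of $\pi_0A$. Suppose that the derived category of almost modules $\D(A,I)$ is smooth over $k$. If it is proper over $k$, or if $\pi_0A$ is a PI ring, then it has a compact generator. Moreover, over a field, a Grothendieck category with exact products has a smooth and proper derived category if and only if it is the module category of a finite dimensional algebra of finite Hochschild dimension.}\\

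No noetherian hypothesis is placed on $k$ or on $A$, and the generator can be taken to be the cone of a single square matrix. Neither smoothness nor properness alone guarantees even one non-zero compact object (see Examples \ref{ex smooth} and \ref{ex proper}, the first of which sharpens Frolov's example). Our proofs use the connectivity of $A$, and we make no claim about smooth and proper categories that are not of the form $\D(A,I)$.

In Section 2 we fix notation and recall what we need about dualisable categories, almost modules, universal localisations and polynomial identities. Section 3 translates compact generation, smoothness and properness into conditions on the ideal $I$. Section 4 contains the ring theory relating these conditions, and in Section 5 we deduce the theorem and its consequences.

\section{Preliminaries}

We fix a connective $\mathbb E_\infty$-ring $k$, and a $k$-algebra is an $\mathbb E_1$-algebra over $k$ (\cite{HA}). The reader may take $k$ to be a commutative ring and work with dg algebras, reading $\pi_i$ as homology. We write $\D(A)$ for the stable $\infty$-category of right modules over a $k$-algebra $A$, and we put $A^e=A^{\mathrm{op}}\otimes_kA$. Tensor products of objects in these categories are derived. For an ordinary ring $R$, the abelian category of right modules is $\Mod R$. Ideals are two-sided unless stated otherwise, and an ideal is \textbf{finitely generated} if it is so as a two-sided ideal. A functor is \textbf{continuous} if it preserves colimits.

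\subsection{Smooth and Proper Categories}
Let $\C$ be a presentable stable $k$-linear $\infty$-category which is dualisable for the tensor product of such categories over $\D(k)$. If $\C^\vee$ is its dual, then $\C^\vee\otimes_k\C$ is the category of continuous $k$-linear endofunctors of $\C$, and there is an evaluation functor $\ev\colon\C^\vee\otimes_k\C\lxr\D(k)$ (see \cite{Efimov}, \cite{Ramzi}).

\begin{defn}
The dualisable category $\C$ is \textbf{smooth} if its identity functor is a compact object of $\C^\vee\otimes_k\C$, and it is \textbf{proper} if the right adjoint $\ev^R$ of $\ev$ is continuous. If both conditions hold, $\C$ is \textbf{fully dualisable}.
\end{defn}

For $\C=\D(\Lambda)$ these are the familiar conditions that $\Lambda$ be compact in $\D(\Lambda^e)$ and in $\D(k)$, respectively.

\subsection{Almost Modules}\label{almost}
Let $A$ be a connective $k$-algebra, $R=\pi_0A$, and $I=I^2$ an ideal of $R$.

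\begin{thm}\cite{HS}\label{HS}
There is a unique map of connective ring spectra $A\lxr B$ which induces $R\lxr R/I$ on $\pi_0$ and for which the multiplication $B\otimes_AB\lxr B$ is an equivalence. Restriction of scalars identifies $\D(B)$ with the full subcategory of $\D(A)$ formed by the modules whose homotopy groups are annihilated by $I$.
\end{thm}

\begin{defn}
The \textbf{derived category of almost modules} $\D(A,I)$ is the kernel of the functor $-\otimes_AB\colon\D(A)\lxr\D(B)$.
\end{defn}

Let $J$ be the fibre of $A\lxr B$. It is connective, the image of $\pi_0J\lxr R$ is $I$, and $J\otimes_AJ\simeq J$. The inclusion $j_!\colon\D(A,I)\lxr\D(A)$ has the continuous right adjoint $j^*=-\otimes_AJ$, which induces an equivalence $\D(A)/\D(B)\simeq\D(A,I)$. Therefore an object of $\D(A,I)$ is compact if and only if it is compact in $\D(A)$. If $A=R$ and $I$ is flat as a right $R$-module, then $B=R/I$ and $J=I$.

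The functors $j_!$ and $j^*$ are $k$-linear. Hence $J$ is an object of $\D(A^e)$, and $\D(A,I)$ is dualisable, being a retract of $\D(A)$. Its dual is the retract of $\D(A^{\mathrm{op}})$ defined by $J\otimes_A-$. This identifies $\D(A,I)^\vee\otimes_k\D(A,I)$ with the full subcategory
\[
\E=\{X\in\D(A^e)\ :\ J\otimes_AX\otimes_AJ\lxr X \text{ is an equivalence}\}.
\]
The inclusion of $\E$ in $\D(A^e)$ is continuous, and so is its right adjoint $X\mapsto J\otimes_AX\otimes_AJ$. The identity functor corresponds to $J$, and $\ev$ is the restriction to $\E$ of $-\otimes_{A^e}A$. The latter functor sends $N\otimes_kM$ to $M\otimes_AN$, for a left module $N$ and a right module $M$.

\subsection{Universal Localisations}
Let $I$ be an ideal of a ring $R$, and let $\Sigma$ be the set of square matrices over $R$ which become invertible over $R/I$. We call a ring homomorphism $R\lxr Q$ \textbf{$I$-inverting} if it makes every matrix in $\Sigma$ invertible. For each $s$ in $\Sigma$ there is a matrix $t$ with $st\equiv ts\equiv1$ modulo $I$. It is therefore enough to test the matrices $1-u$, where $u$ is a square matrix with entries in $I$. The initial $I$-inverting homomorphism is the universal localisation $R\lxr R_\Sigma$ (\cite[Chapter 7]{Cohn}).

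\begin{defn}
We say that $I$ is a \textbf{Nakayama ideal} if every $I$-inverting homomorphism vanishes on $I$ or, equivalently, if $I$ maps to zero in $R_\Sigma$.
\end{defn}

The following lemma is a standard consequence of Cohn's description of rational closures.

\begin{lem}\label{closure}
Let $R\lxr Q$ be $I$-inverting, and let $R'$ be the subring of $Q$ generated by the image of $R$ and the entries of the matrices $s^{-1}$, for $s$ in $\Sigma$. Then $IR'$ is an ideal of $R'$, the map $R\lxr R'/IR'$ is surjective, and $1-v$ is invertible over $R'$ for every square matrix $v$ over $IR'$.
\end{lem}
\begin{proof}
The set $\Sigma$ contains the identity matrices and every block triangular matrix whose diagonal blocks lie in $\Sigma$. Hence every matrix over $R'$ can be written as $bs^{-1}c$, with $s$ in $\Sigma$ and $b$, $c$ matrices over $R$ (\cite[Section 7.1]{Cohn}). If $ts\equiv 1$ modulo $I$, then $s^{-1}=t+(1-ts)s^{-1}$. Thus $R'=R+IR'$, and so $R'I\subseteq IR'$. This proves the first two claims.

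A square matrix $v$ over $IR'$ is the product of a matrix over $I$ and a matrix over $R'$. So $v=bs^{-1}c$, where $b$ has entries in $I$. Then $s-cb$ lies in $\Sigma$, and $1+b(s-cb)^{-1}c$ is an inverse of $1-v$.
\end{proof}

In particular, $IR_\Sigma$ is contained in the Jacobson radical of $R_\Sigma$, and $R_\Sigma/IR_\Sigma\cong R/I$.

\subsection{Polynomial Identities}
A \textbf{PI ring} is a ring satisfying a monic polynomial identity with integer coefficients, and a ring is \textbf{affine} if it is finitely generated over $\mathbb Z$. By Posner's theorem, inverting the non-zero central elements of a prime PI ring $R$ gives a central simple algebra $Q$, of dimension $d^2$ over its centre. The number $d$ is the \textbf{degree} of $R$. Any ring between $R$ and $Q$ is again prime of degree $d$, with quotient ring $Q$. The degrees of the prime factor rings of a PI ring are bounded.

For a prime PI ring $R$ of degree $d$, we denote by $\fc(R)$ the ideal generated by the values on $R$ of the central polynomial $g_d$ of \cite[Chapter 13]{MR}. We use the following classical results. The first combines the nilpotency of the nil radical (\cite{Braun}) with the ascending chain condition on semiprime ideals (\cite[Section 4.5]{Rowen}). In the third, $TR$ is the trace ring of $R$.

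\begin{thm}\cite{Braun}\cite{Rowen}\cite[Sections 13.7 and 13.9]{MR}\label{PI facts}
Let $R$ be an affine PI ring.
\begin{enumerate}
\item The prime ideals of $R$ satisfy the ascending chain condition, and every proper ideal $\fa$ contains a finite product of prime ideals, each of which contains $\fa$.
\item If $R$ is prime of degree $d$, then every prime factor ring of $R/\fc(R)$ has degree less than $d$.
\item If $R$ is prime with quotient ring $Q$, then the centre of $Q$ has a noetherian subring $T$ such that $TR$ is a finitely generated $T$-module and $T\fc(R)=\fc(R)$.
\end{enumerate}
\end{thm}

\section{Finiteness conditions for almost modules}
We keep the notation $A$, $R$, $I$, $B$, $J$ and $\E$ of Subsection \ref{almost}.

Our first observation is that compact generation depends only on the pair $(R,I)$. One direction follows the passage from matrices to perfect complexes in \cite{NR}, and the other is Keller's use of Nakayama's lemma in \cite{Keller}. The matrices $1-u$ play a similar role for abelian categories in \cite{MPSV}.

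\begin{prop}\label{criterion}
The category $\D(A,I)$ is compactly generated if and only if $I$ is a Nakayama ideal. If $I$ is a finitely generated Nakayama ideal, then $\D(A,I)$ is generated by the cone of a single map $A^n\lxr A^n$.
\end{prop}
\begin{proof}
An $n\times n$ matrix $s$ in $\Sigma$ defines an endomorphism of $A^n$. Its cone $P_s$ is compact, and it lies in $\D(A,I)$ because $s$ is invertible over $\pi_0B$. Let $\Sigma_0$ be a subset of $\Sigma$ such that $I$ maps to zero in the universal localisation $R_{\Sigma_0}$. We claim that the objects $P_s$, for $s$ in $\Sigma_0$, generate $\D(A,I)$. Let $M$ be an object of $\D(A,I)$ receiving no non-zero map from any shift of these objects. Then each $s$ in $\Sigma_0$ acts bijectively on the appropriate power of $\pi_iM$, for all $i$. So $\pi_iM$ is a module over $R_{\Sigma_0}$, and it is annihilated by $I$. By Theorem \ref{HS}, $M\simeq M\otimes_AB=0$, proving the claim.

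If $I$ is a Nakayama ideal, we may take $\Sigma_0=\Sigma$. The ring $R_\Sigma$ is the filtered colimit of the localisations at finite subsets of $\Sigma$. So, if $I$ is also finitely generated, we may take $\Sigma_0$ to be finite, and then replace it by one block diagonal matrix.

Conversely, suppose that $\D(A,I)$ is compactly generated, and let $P$ be a compact object in it. Then $P\otimes_AR_\Sigma$ is a perfect complex over $R_\Sigma$, whose extension of scalars to $R/I$ is $P\otimes_AB\otimes_BR/I=0$. If this complex were non-zero, its lowest non-zero homology would be a finitely generated module $H$ with $H=H\cdot IR_\Sigma$. This is impossible, since $IR_\Sigma$ lies in the Jacobson radical. Hence $-\otimes_AR_\Sigma$ vanishes on all of $\D(A,I)$, and in particular on $J$. As the image of $\pi_0(J\otimes_AR_\Sigma)\lxr R_\Sigma$ is $IR_\Sigma$, we conclude that $I$ is a Nakayama ideal.
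\end{proof}

We turn to smoothness and properness. The sufficiency of the first condition below was used in \cite[Section 4]{Frolov}.

\begin{lem}\label{smooth}
The category $\D(A,I)$ is smooth if and only if $J$ is compact in $\D(A^e)$. In this case the ideal $I$ is finitely generated.
\end{lem}
\begin{proof}
The inclusion of $\E$ in $\D(A^e)$ is fully faithful and continuous, and it has a continuous right adjoint. So it preserves and reflects compactness, which gives the first claim. If $J$ is compact then, since $J$ and $A^e$ are connective, $\pi_0J$ is a finitely generated module over $\pi_0A^e=R^{\mathrm{op}}\otimes_{\pi_0k}R$. Its quotient $I$ is then finitely generated as well.
\end{proof}

\begin{lem}\label{proper}
Suppose that $\D(A,I)$ is proper. Then, for all $x$ and $y$ in $I$, the set $xIy$ is contained in a finitely generated $\pi_0k$-submodule of $I$.
\end{lem}
\begin{proof}
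Choose lifts of $x$ and $y$ to $\pi_0J$. The first defines a map of right modules $A\lxr J$, and the second a map of left modules $A\lxr J$. Precomposing with $J\lxr A$, we obtain an endomorphism $\alpha$ of the right module $J$ and an endomorphism $\beta$ of the left module $J$. Consider the object $X=J\otimes_kJ$ of $\E$, with the outer bimodule structure. Its endomorphism $f=\beta\otimes_k\alpha$ factors through the compact object $A\otimes_kA$ of $\D(A^e)$. We have $\ev(X)=J\otimes_AJ$ and $\ev(f)=\alpha\otimes_A\beta$.

The $k$-module $J\otimes_AJ$ is connective, so it is a filtered colimit of connective perfect $k$-modules $P_\lambda$. By properness, the unit of the adjunction $(\ev,\ev^R)$ at $X$ is a map
\[
\eta\colon X\lxr\ev^R(J\otimes_AJ)\simeq\varinjlim\ev^R(P_\lambda),
\]
and this colimit can be computed in $\D(A^e)$. Since $f$ factors through a compact object, $\eta f$ factors through some $\ev^R(P_\lambda)$. By adjunction, $\alpha\otimes_A\beta$ factors through $P_\lambda\lxr J\otimes_AJ$.

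Now $\pi_0(J\otimes_AJ)$ is the ordinary tensor product $\pi_0J\otimes_R\pi_0J$, and multiplication gives a map $\mu$ from it onto $I^2=I$. The image of $\mu\circ\pi_0(\alpha\otimes_A\beta)$ is $xI^2y=xIy$. It is contained in the image of $\pi_0P_\lambda\lxr I$, and $\pi_0P_\lambda$ is finitely generated over $\pi_0k$.
\end{proof}

The next two examples show that each of the two conditions, taken alone, is compatible with the absence of compact objects. In both, $R$ is a local ring whose maximal ideal $I$ is non-zero, idempotent and flat. Thus $\D(R,I)$ contains the non-zero object $I$, while all its compact objects vanish by Nakayama's lemma.

\begin{exam}\label{ex smooth}
We localise Frolov's ring in the manner of Dubrovin's construction of chain domains (\cite{Dubrovin}). Let $k=\mathbb Q$ and $V_0=\mathbb Q[t^{1/2^n}:n\geq0]$. Let $\fm$ be the ideal generated by the positive powers of $t$, and $\sigma$ the automorphism $t^q\mapsto t^{2q}$. Put $\Lambda_0=V_0[z^{\pm1};\sigma]$. By \cite[Section 3]{Frolov}, the ideal $\fm\Lambda_0$ has a finite resolution by finitely generated free $\Lambda_0^e$-modules.

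Let $V$ be the valuation ring obtained by localising $V_0$ at $\fm$, and let $F$ be its field of fractions. Put $\Lambda=V[z^{\pm1};\sigma]$. Since $\Lambda/\fm\Lambda=\mathbb Q[z^{\pm1}]$ is a domain, the set $S=\Lambda\setminus\fm\Lambda$ is multiplicatively closed. It is a left Ore set. Indeed, given $f$ in $\Lambda$ and $s$ in $S$, there is a non-trivial relation $as=bf$ in the Ore domain $F[z^{\pm1};\sigma]$. Multiplying on the left by an element of $F$, we may assume that $a$ and $b$ lie in $\Lambda$ and that one of them lies in $S$. If $b$ were not in $S$, we would have $as\in S$ and $bf\notin S$. So $b\in S$. The right Ore condition is symmetric.

The ring $R=S^{-1}\Lambda$ is local. Its maximal ideal $I=\bigcup_nt^{1/2^n}R$ is idempotent and right flat. The map $\Lambda_0\lxr R$ is a composite of two Ore localisations, so it is a ring epimorphism which is flat on both sides. Therefore
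\[
R\otimes_{\Lambda_0}\fm\Lambda_0\otimes_{\Lambda_0}R\ \simeq\ R\otimes_{\Lambda_0}I\ \simeq\ I,
\]
and $I$ is compact in $\D(R^e)$. By Lemma \ref{smooth}, $\D(R,I)$ is smooth.
\end{exam}

\begin{exam}\label{ex proper}
Let $k$ be a field. Let $I$ be the algebra spanned by matrix units $e_{pq}$, for rational numbers $p<q$, and put $R=k\oplus I$. The ideal $I$ is idempotent and locally nilpotent, so $R$ is local. If $(q_n)$ decreases strictly to $p$, then $\bigoplus_{q>p}ke_{pq}$ is the colimit of the sequence $R\lxr R\lxr\cdots$ of left multiplications by $e_{q_{n+1}q_n}$. Hence $I$ is right flat, and similarly it is left flat.

The functor $\ev^R$ sends $W$ to $I\otimes_R\Hom_k(R,W)\otimes_RI$. For $x$ and $y$ in $I$, the space $xRy$ is finite dimensional. So the cokernel $Y$ of the injection $\Hom_k(R,k)\otimes_kW\lxr\Hom_k(R,W)$ satisfies $IYI=0$, and consequently $I\otimes_RY\otimes_RI=0$. Thus $\ev^R(W)\simeq\ev^R(k)\otimes_kW$, and $\D(R,I)$ is proper.
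\end{exam}

\section{Finitely generated idempotent ideals}
This section concerns ordinary rings. If a column $y$ satisfies $y=uy$ for a square matrix $u$ over an ideal $I$, then every $I$-inverting homomorphism annihilates the entries of $y$. When $I$ is idempotent and finitely generated as a left ideal, its generators form such a column. This is the starting point of Whitehead's work on trace ideals (\cite{Whitehead}). Example \ref{ex smooth} shows that two-sided finite generation need not produce any non-zero column of this kind, so further hypotheses are required.

\begin{prop}\label{corners}
Let $R$ be an algebra over a commutative ring $K$, and let $I$ be a finitely generated idempotent ideal of $R$. Suppose that, for all $x$ and $y$ in $I$, the set $xIy$ is contained in a finitely generated $K$-submodule of $I$. Then $I$ is a Nakayama ideal. If $K$ is a field, then $I=ReR$ for an idempotent element $e$.
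\end{prop}
\begin{proof}
We first show that the non-unital subalgebra $S$ generated by finitely many elements $z_1,\dots,z_r$ of $I$ is a finitely generated $K$-module. Choose a finitely generated $K$-submodule $N$ of $I$ containing all the elements $z_i$ and $z_iz_j$ and all the sets $z_iIz_j$. The maps $\theta_{ij}\colon w\mapsto z_iwz_j$ preserve $N$. Let $\Theta$ be the unital subalgebra of $\End_K(N)$ that they generate. With respect to $m$ generators of $N$, the maps $\theta_{ij}$ lift to $m\times m$ matrices over a finitely generated, hence noetherian, subring $K_0$ of $K$. The $K_0$-algebra generated by these matrices is a finitely generated $K_0$-module, and its image spans $\Theta$ over $K$. So $\Theta$ is a finitely generated $K$-module. Every non-empty word in the $z_i$ is obtained from a word of length one or two by applying maps $\theta_{ij}$. Hence $S=\sum_i\Theta(z_i)+\sum_{i,j}\Theta(z_iz_j)$ is finitely generated over $K$.

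Let $x_1,\dots,x_l$ generate the ideal $I$. Since $I=I^3=\sum_jIx_jI$, each $x_i$ is a finite sum of terms $ax_jb$, with $a$ and $b$ in $I$. Let $S$ be the non-unital subalgebra generated by the finitely many elements $a$ and $b$ that occur, and put $X=\sum_jSx_jS$. Then $X$ is a finitely generated $K$-module containing every $x_i$. It follows that $X\subseteq SXS\subseteq SX\subseteq X$, that is,
\begin{equation}\label{SX}
X=SX.
\end{equation}
If $y$ is a column of generators of $X$ over $K$, then \eqref{SX} gives $y=uy$ for a square matrix $u$ over $S$. The entries of $y$ generate $I$, so $I$ is a Nakayama ideal.

If $K$ is a field, then $S$ is finite dimensional. Lift the identity of $S/\mathrm{rad}\,S$ to an idempotent $e$ of $S$, taking $e=0$ if $S$ is nilpotent. Then $S/SeS$ is nilpotent, say $S^n\subseteq SeS$. By \eqref{SX}, we have $X=S^nX\subseteq ReR$. Therefore $I=ReR$.
\end{proof}

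In a PI ring, a finitely generated ideal need not be finitely generated on either side. The trace ring provides a substitute, but only for ideals contained in $\fc(R)$. We reach that situation by inverting finitely many matrices.

\begin{thm}\label{PI}
Every finitely generated idempotent ideal of a PI ring is a Nakayama ideal.
\end{thm}
\begin{proof}
Let $x_1,\dots,x_l$ generate the idempotent ideal $I$ of the PI ring $R$. Each $x_i$ is a finite sum of terms $ax_jbx_hc$, with $a$, $b$ and $c$ in $R$. In the subring $R_0$ generated by the $x_i$ and these coefficients, the $x_i$ generate an idempotent ideal $I_0$. Every $I$-inverting homomorphism restricts to an $I_0$-inverting one. We may therefore assume that $R$ is affine.

We argue by induction on an upper bound $d$ for the degrees of the prime factor rings of $R$. If $d=0$, then $R=0$. Let $d\geq1$, and suppose that there is an $I$-inverting homomorphism $R\lxr L$ which does not vanish on $I$.

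We first reduce to a prime ring. Let $L_0=\{q\in L: Iq=0\}$ and consider the left $R$-module $M=L/L_0$, which is non-zero. For an $n\times n$ matrix $u$ over $I$, the matrix $1-u$ acts bijectively on $L^n$ and as the identity on $L_0^n$. So it acts bijectively on $M^n$. Since $I=I^2$, no non-zero element of $M$ is annihilated by $I$.

If a finite product of prime ideals annihilates a non-zero module, then one of the factors annihilates a non-zero submodule. So, by Theorem \ref{PI facts}(i), there is a prime ideal $\fp$ which is maximal among those annihilating some non-zero submodule of $M$. Let $N$ be such a submodule for $\fp$, and let $\fa\supseteq\fp$ be its annihilator. Applying Theorem \ref{PI facts}(i) to $\fa$, we find a prime ideal containing $\fa$ which annihilates a non-zero submodule of $N$. By maximality, $\fa=\fp$. Thus $N$ is a faithful $R/\fp$-module, and $I$ is not contained in $\fp$.

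Let $u$ be an $n\times n$ matrix over $I$, and let $y$ be a column over $R/\fp$ with $(1-u)y=0$. For all $m$ in $N$ we have $(1-u)ym=0$ in $M^n$, and so $ym=0$. By faithfulness, $y=0$. The quotient ring $Q$ of $R/\fp$ is a central localisation, so $1-u$ acts injectively on $Q^n$. As $Q$ is finite dimensional over its centre, $1-u$ is invertible over $Q$. Replacing $R$ by $R/\fp$ and $I$ by its image, we may now assume that
\begin{center}
$R$ is prime of degree at most $d$, \ $I\neq0$, \ and $R\lxr Q$ is $I$-inverting.
\end{center}

Let $R'\subseteq Q$ be the subring defined in Lemma \ref{closure}, and put $\fc=\fc(R)$. By Theorem \ref{PI facts}(ii) and the induction hypothesis, the image $\bar I$ of $I$ in $R/\fc$ is a Nakayama ideal. The homomorphism $R/\fc\lxr R'/R'\fc R'$ is $\bar I$-inverting, because matrices over $\bar I$ lift to matrices over $I$. Hence $I\subseteq R'\fc R'$. Since $I$ is finitely generated, there is an affine ring $R_1$ with $R\subseteq R_1\subseteq R'$ and
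\[
I\ \subseteq\ R_1\fc R_1\ \subseteq\ \fc(R_1).
\]
The ideal $I_1=R_1IR_1$ of $R_1$ is idempotent and contained in $\fc(R_1)$. Consequently
\[
I_1=I_1^3\subseteq I_1\,\fc(R_1)\,I_1\subseteq I_1 .
\]
Let $T$ be the central subring of $Q$ provided by Theorem \ref{PI facts}(iii) for the ring $R_1$. The equality $I_1=I_1\fc(R_1)I_1$ shows that $I_1$ is a $T$-submodule of $TR_1$. It is therefore generated over $T$ by finitely many elements $y_1,\dots,y_n$. Then $I_1=I_1^2=\sum_jI_1y_j$, so the column $y$ of these generators satisfies $y=vy$ for a square matrix $v$ over $I_1$. By Lemma \ref{closure}, $I_1$ is contained in $IR'$ and $1-v$ is invertible. Thus $y=0$, which contradicts $I\neq0$.
\end{proof}

\section{Smooth Categories of Almost Modules and Compact Generators}

We can now return to the statement proposed by Ramzi.\\

\noindent\textbf{Conjecture} \cite[Conjecture 0.6]{Ramzi} \textit{A smooth dualisable stable category over a commutative ring spectrum is compactly generated.}\\

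By \cite{Frolov} it fails for some categories of almost modules. The following theorem gives two classes of them for which it holds.

\begin{thm}\label{main}
Let $A$ be a connective $k$-algebra and $I$ an idempotent ideal of $\pi_0A$ such that $\D(A,I)$ is smooth over $k$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item The category $\D(A,I)$ is proper over $k$.
\item The ring $\pi_0A$ is a PI ring.
\end{enumerate}
Then $\D(A,I)$ is generated by one compact object, the cone of a map $A^n\lxr A^n$. In particular, $\D(A,I)\simeq\D(\Lambda)$ for a smooth $k$-algebra $\Lambda$, which is proper in case \textup{(i)}.
\end{thm}
\begin{proof}
By Lemma \ref{smooth}, the ideal $I$ is finitely generated. In case (i), it is a Nakayama ideal by Lemma \ref{proper} and Proposition \ref{corners}, applied with $K=\pi_0k$. In case (ii), it is a Nakayama ideal by Theorem \ref{PI}. Proposition \ref{criterion} now provides the generator. Its endomorphism $k$-algebra $\Lambda$ satisfies $\D(A,I)\simeq\D(\Lambda)$, and it inherits smoothness and properness from this category.
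\end{proof}

Over a field, the generator in case (i) can be chosen to be projective, so that the equivalence also respects connective objects.

\begin{cor}\label{field}
Let $k$ be a field, $A$ a connective $k$-algebra and $I$ an idempotent ideal of $R=\pi_0A$. If $\D(A,I)$ is smooth and proper, then $I=ReR$ for an idempotent element $e$. There is then an equivalence $\D(A,I)\simeq\D(\Lambda)$, for a smooth and proper connective dg algebra $\Lambda$, which identifies the connective objects on the two sides.
\end{cor}
\begin{proof}
The idempotent exists by Lemmas \ref{smooth} and \ref{proper} and Proposition \ref{corners}. It determines a direct summand $eA$ of $A$, which lies in $\D(A,I)$ since $e$ vanishes in $\pi_0B$. For any $A$-module $M$ we have $\pi_i\Hom_A(eA,M)=(\pi_iM)e$, and this group is zero exactly when $I$ annihilates $\pi_iM$. By Theorem \ref{HS}, $eA$ is a compact generator of $\D(A,I)$. Its endomorphism algebra $\Lambda$ is connective, and the mutually inverse equivalences $\Hom_A(eA,-)$ and $-\otimes_\Lambda eA$ both preserve connective objects.
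\end{proof}

Our last result needs no presentation by a ring. Stefanich showed that a fully dualisable cocomplete linear category over a field is the module category of a separable algebra (\cite{Stefanich}). We obtain the analogous classification when full dualisability is required only of the derived category. Here the \textbf{Hochschild dimension} of an algebra $\Lambda$ is its projective dimension over $\Lambda^e$. The category of quasi-coherent sheaves on the projective line shows that the assumption on products cannot be omitted.

\begin{cor}\label{abelian}
Let $k$ be a field and $\G$ a $k$-linear Grothendieck category with exact products. The derived $\infty$-category $\D(\G)$ is fully dualisable over $k$ if and only if $\G\simeq\Mod\Lambda$ for a finite dimensional $k$-algebra $\Lambda$ of finite Hochschild dimension.
\end{cor}
\begin{proof}
For an ordinary $k$-algebra $\Lambda$, the category $\D(\Lambda)$ is smooth and proper exactly when $\Lambda$ is finite dimensional and of finite Hochschild dimension. So it suffices to show that $\G$ is a module category whenever $\D(\G)$ is fully dualisable.

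Since $\D(k)$ is rigid, $\D(\G)$ is a dualisable stable category. In such a category, products distribute over filtered colimits (\cite[Proposition 1.53]{Efimov}). Products and filtered colimits are exact in $\G$, so they are preserved by $\G\lxr\D(\G)$, and the same distributivity holds in $\G$.

By a theorem of Roos (\cite{Roos}), $\G$ is then a category of almost modules. We recall the argument, to see that the ring can be taken to be a $k$-algebra. Let $U$ be a generator of $\G$ and $R=\End_\G(U)$. By the Gabriel--Popescu theorem, $\G$ is the quotient of $\Mod R$ defined by the Gabriel filter $(\fa_j)_j$ of all right ideals with $\fa_jU=U$. Let $I$ be their intersection. The product of the epimorphisms $U^{(\fa_j)}\lxr U$ is an epimorphism. Its source is the filtered colimit of the objects $\prod_jU^{F_j}$, where $F=(F_j)_j$ runs through the families of finite subsets $F_j\subseteq\fa_j$. Let $P_F$ be the pullback of $\prod_jU^{F_j}$ along the diagonal $U\lxr\prod_jU$. Then $U$ is the sum of the images of the maps $P_F\lxr U$. Every composite $U\lxr P_F\lxr U$ lies in each $\fa_j$. As $U$ is a generator, we get $IU=U$. So $I$ is the least member of the Gabriel filter. It is therefore an idempotent ideal, and $\G\simeq\Mod R/\Mod(R/I)$ (\cite{Jans}).

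The quotient functor $\Mod R\lxr\G$ is exact, so its fully faithful right adjoint preserves K-injective complexes. Hence $\D(\G)$ is the quotient of $\D(R)$ by the complexes whose homology is annihilated by $I$. By Theorem \ref{HS}, this gives a $k$-linear equivalence $\D(\G)\simeq\D(R,I)$. Corollary \ref{field} now shows that $I=ReR$ for an idempotent $e$. The recollement of $\Mod R$ associated with $I$ is then the one induced by $e$, whose quotient category is $\Mod eRe$ (\cite[Example 2.9 and Proposition 5.2]{PV}). Thus $\G\simeq\Mod eRe$.
\end{proof}

\end{document}
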